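\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathbb F}
\newcommand{\Ho}{\mathrm H}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}[1]{\smallskip\noindent{\it Proof of \,{\bf #1}}.\,}

\begin{document}

\title[The catenary degree of Krull monoids]{The catenary degree of Krull monoids:\\ precise values and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with prime divisors in all classes, whose class group $G = C_{n_1} \oplus \ldots \oplus C_{n_r}$, with $1 < n_1 \mid \ldots \mid n_r$, has at least three elements. Its catenary degree $\mathsf c(H)$ lies between $\max\{n_r, 1+\sum \lfloor n_i/2 \rfloor\}$ and the Davenport constant $\D(G)$. We prove that the lower bound is the precise value for $C_p \oplus C_p$ with $p$ prime, for all groups of rank two with $n_1 < n_2$, and for classes of groups with large exponent or large $2$-rank. In general, however, $\mathsf c(H)$ can exceed this bound by an arbitrary amount. For every $j$ we determine, up to finitely many exceptions, the class groups with $\mathsf c(H) = \D(G)-j$. The case $j=1$ is due to Geroldinger and Zhong.
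\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes; rings of integers of number fields are the standard examples. The catenary degree $\mathsf c(H)$ is the least $N$ such that one can pass between any two factorizations of an element in steps, each of which exchanges at most $N$ atoms for at most $N$ others. It controls the set of distances $\Delta(H)$ and the invariant $\daleth(H)$, whose definitions are recalled in Section \ref{sec2}. Suppose that $|G| \ge 3$ and $G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $1 < n_1 \mid \ldots \mid n_r$. We write $\mathsf r_2(G)$ for the number of even $n_i$, and we set
\[
\mathsf c^*(G) = \max\Big\{n_r,\ 1+\sum_{i=1}^r \Big\lfloor \frac{n_i}{2} \Big\rfloor \Big\} \quad \text{and} \quad \D^*(G) = 1+\sum_{i=1}^r (n_i-1) \,.
\]
With $\D(G)$ denoting the Davenport constant, one has (see Geroldinger, Grynkiewicz, and Schmid \cite{GGS})
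\[
\mathsf c^*(G) \le \daleth(H) \le 2+\max \Delta(H) \le \mathsf c(H) \le \D(G) \,. \tag{$*$}
\]
The two largest possible values of $\mathsf c(H)$ are understood. The first statement below is \cite[Theorem 6.4.7]{GHK}, and the second is the main theorem of Geroldinger and Zhong \cite{GZ}.

\medskip
\noindent {\bf Theorem A.} {\it Let $H$ and $G$ be as above.
\begin{enumerate}
\item $\mathsf c(H) = \D(G)$ holds precisely for cyclic groups and elementary $2$-groups.
\item $\mathsf c(H) = \D(G)-1$ holds precisely for the groups $C_2 \oplus C_{2n}$ and $C_2^{r-1} \oplus C_4$ with $n, r \ge 2$.
\end{enumerate}}
\medskip

Beyond these families, the catenary degree has been found for a few small groups, among them $C_3^2$ and $C_3^3$ (\cite{GGS}), $C_4^2$ (\cite{GZ}), and very recently $C_4^3$ (Geroldinger, Lin, and Yang \cite{GLY}). In all these cases it equals $\mathsf c^*(G)$. It is pointed out in \cite{GLY} that the value is unknown even for $C_p \oplus C_p$ with $p \ge 7$ prime, where the upper bound coming from \cite{GGS} is $(5p+2)/3$ (see \cite[Corollary 5.13]{Sc}). Our first result settles this case, and it places each of the two families in Theorem A.2 in a much larger one. For a prime $p$, let $G_p$ denote the Sylow $p$-subgroup of $G$.

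\begin{theorem} \label{1.1}
Let $H$ be a Krull monoid with finite class group $G$, $|G| \ge 3$, and with prime divisors in all classes. Then $\mathsf c(H) = \daleth(H) = \mathsf c^*(G)$ in each of the following cases{\rm \,:}
\begin{enumerate}
\item[(a)] $G \cong C_p \oplus C_p$ for a prime $p$.
\item[(b)] $G \cong G' \oplus C_n$, where $n$ has a divisor $m < n$ such that $\D(G'_p) \le p^{\mathsf v_p(m)}$ for all primes $p$.
\item[(c)] $\D(G) \le 2\mathsf r_2(G)+1$ and $\D(2G) = \D^*(2G)$.
\end{enumerate}
\end{theorem}

Thus $\mathsf c(H) = p$ if $G \cong C_p \oplus C_p$ with $p$ odd, and $\mathsf c(H) = n$ if $G \cong C_m \oplus C_n$ with $m$ a proper divisor of $n$. Case (c) includes all $2$-groups with $n_1+\ldots+n_r \le 3r$. Since $\Delta(H)$ is an interval with minimum $1$ (\cite{GY}), we obtain $\Delta(H) = [1, \mathsf c^*(G)-2]$ in all three cases. One might now expect that $\mathsf c(H) = \mathsf c^*(G)$ always holds. This is false.

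\begin{theorem} \label{1.2}
Let $H$ be as in Theorem \ref{1.1}, with $G \cong C_3^{\,3^a-a-3} \oplus C_6^2$ for some $a \ge 5$. Then
$\mathsf c(H) \ge \daleth(H) \ge 3^a = \mathsf c^*(G)+a-4$.
\end{theorem}

The next result gives two upper bounds which need no hypothesis on the group.

\begin{theorem} \label{1.3}
Let $H$ be a Krull monoid with finite class group $G$, $|G| \ge 3$, and with prime divisors in all classes.
\begin{enumerate}
\item $\mathsf c(H) \le \max\big\{\exp(G),\ \frac19 \big(8\D(G)+\mathsf r_2(G)+1\big)\big\}$.
\item $\mathsf c(H) \le \D(2G)+\max\big\{\mathsf r_2(G),\ \lfloor \D(G)/2 \rfloor\big\}$.
\end{enumerate}
\end{theorem}

These bounds extend Theorem A from $\D(G)$ and $\D(G)-1$ to every value $\D(G)-j$.

\begin{corollary} \label{1.4}
Let $j \in \mathbb N_0$ and let $H$ and $G$ be as in Theorem \ref{1.3}. Unless $G$ belongs to a finite set of groups depending on $j$, the following statements are equivalent{\rm \,:}
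\begin{enumerate}
\item[(a)] $\mathsf c(H) = \D(G)-j$.
\item[(b)] $\daleth(H) = \D(G)-j$.
\item[(c)] $\D(G) = \exp(G)+j$, or $G$ is a $2$-group with $\D(2G) = j+1$.
\end{enumerate}
\end{corollary}

For $j \le 1$, Condition (c) describes the groups of Theorem A. We do not determine the exceptional groups for $j \ge 2$. Among the groups of rank two, our results leave open the groups $C_n \oplus C_n$ with $n \ge 6$ composite, and we do not know whether $\mathsf c(H) = \mathsf c^*(G)$ for all $p$-groups.

Section \ref{sec2} provides the background. In Section \ref{sec3} we view the zero-sum subsequences of a product of two atoms as points of a Hamming cube. A gap in the set of lengths then separates these points into two classes far from each other, and no information on minimal zero-sum sequences of length $\D(G)$ is needed. Section \ref{sec4} deals with $C_p \oplus C_p$. It rests on an addition theorem in $C_p^3$, whose proof uses algebraic surfaces in characteristic $p$. The main results are deduced in Section \ref{sec5}.

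\section{Preliminaries} \label{sec2}

We follow the notation of \cite{GHK}. In particular, $[a,b]$ is an interval of integers. The symmetric difference of two sets is written as $X \sd Y$.

\smallskip
\noindent {\bf Arithmetical concepts.} For $a \in H$, the set of lengths $\mathsf L(a)$ consists of all $l$ such that $a$ is a product of $l$ atoms. The set $\Delta(H)$ collects the differences of consecutive elements of these sets, and $\daleth(H)$ is the supremum of $\min(\mathsf L(uv) \setminus \{2\})$ over all atoms $u, v$ with $\mathsf L(uv) \ne \{2\}$.

\smallskip
\noindent {\bf Zero-sum sequences.} Let $G$ be a finite abelian group. The zero-sum sequences over $G$ form a Krull monoid $\mathcal B(G)$, whose atoms are the minimal zero-sum sequences. Their maximal length is $\D(G)$, and every sequence of length $\D(G)$ has a non-trivial zero-sum subsequence. We have $\D(G) \ge \D^*(G)$, with equality for $p$-groups by a theorem of Olson. A minimal zero-sum sequence of length $t$ over $C_t$ consists of $t$ copies of a generator (for all this see \cite[Chapter 5]{GHK}). We write $\mathsf c(G)$ and $\daleth(G)$ for the invariants of $\mathcal B(G)$.

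\begin{proposition} \label{2.1}
Let $H$ and $G$ be as in Theorem \ref{1.3}. Then $\mathsf c(H) = \mathsf c(G)$, $\daleth(H) = \daleth(G)$, and
\[
3 \le \mathsf c^*(G) \le \daleth(G) \le \mathsf c(G) \le \max\{\lfloor \D(G)/2 \rfloor+1,\ \daleth(G)\} \le \D(G) \,.
\]
\end{proposition}

\begin{proof}
See \cite[Lemma 3.6, Proposition 4.1, and Theorem 4.2]{GGS}.
\end{proof}

The next lemma is obtained by standard methods. For $p$-groups, results of this kind are given in \cite{GGS2}.

\begin{lemma} \label{2.2}
Let $G$ be a finite abelian group and $m \in \mathbb N$ such that $\D(G_p) \le 2p^{\mathsf v_p(m)}-1$ for all primes $p$. Then every zero-sum sequence over $G$ of length at least $2m$ has a zero-sum subsequence whose length lies in $[1,m]$. In particular, $\D(G) \le 2m-1$.
\end{lemma}

\begin{proof}
We mark an arbitrary term, give it weight $2$, and give all other terms weight $1$. We show that there is even a non-trivial zero-sum subsequence of weight at most $m$. This is clear for $m=1$.

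Let $m$ be a prime power, so that $\D(G \oplus C_m) \le 3m-2$. Let $S$ be the sequence of the $s \ge 2m-1$ unmarked terms, and consider the pairs $(g,1) \in G \oplus \mathbb Z/m\mathbb Z$ for the terms $g$ of $S$. If $s \ge 3m-2$, they yield a zero-sum subsequence of $S$ of length $m$ or $2m$, and one of length $2m$ splits into two. If $s < 3m-2$, we append $3m-2-s < m$ copies of $(0,1)$. This yields a non-trivial zero-sum subsequence $T$ of $S$ with $|T| \le m$ or $|T| \ge s-m+2$. In the second case the complement of $T$, including the marked term, has weight at most $m$.

Now let $m = ab$ with $a, b > 1$ coprime, and let $G = G_1 \oplus G_2$ be the corresponding decomposition. By induction we can split off subsequences of weight at most $a$ with sum in $G_2$, until the length of the rest lies in $[1, 2a-1]$. The rest has weight at most $2a$ and the total weight exceeds $2ab$, so there are at least $2b$ pieces, counting the rest. We apply the induction hypothesis to their sums in $G_2$, marking the sum of the rest.
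\end{proof}

We will also use the following well-known observation.

\begin{lemma} \label{2.3}
Let $\mathcal F$ be a family of sets with $1 \le |\mathcal F| \le 2^r$. Then there are $I \in \mathcal F$ and a set $J$ with $|J| \le r$ such that $I' \cap J \ne I \cap J$ for all $I' \in \mathcal F \setminus \{I\}$.
\end{lemma}

\begin{proof}
As long as two members remain, choose a point which lies in some but not all of them, put it into $J$, and keep the smaller of the two resulting subfamilies.
\end{proof}

\section{On products of two minimal zero-sum sequences} \label{sec3}

Let $G$ be a finite abelian group with $|G| \ge 3$ and let $k = \daleth(G)$. We fix a product $A = \prod_{e \in E} g_e$ of two minimal zero-sum sequences with $\min(\mathsf L(A) \setminus \{2\}) = k$, and we work with subsets of the index set $E$. For $Z \subset E$ let $\sigma(Z) = \sum_{e \in Z} g_e$. We call $Z$ a {\it zero-sum set} if $\sigma(Z)=0$, and an {\it atom} if it is a minimal non-empty zero-sum set. An atom is a {\it half} if its complement is an atom too, and otherwise it is {\it small}. Thus a partition of $E$ into atoms consists either of two halves or of at least $k$ small atoms.

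We fix a half $U$ of minimal cardinality, its complement $V$, and a partition of $E$ into atoms $W_1, \ldots, W_k$. For $I \subset [1,k]$ we set $W_I = \bigcup_{i \in I} W_i$ and $s_I = \sigma(W_I \cap U)$.

\begin{lemma} \label{3.1}
Let $U'$ be a half and $Z$ a zero-sum set.
\begin{enumerate}
\item Every small atom meets both $U'$ and $E \setminus U'$. In particular, $|U'| \ge k$, no $g_e$ is zero, and $s_I \ne 0$ for $\emptyset \ne I \subsetneq [1,k]$.
\item If $Z$ is not a half, then $Z$ is a union of members of a partition of $E$ into at least $k$ small atoms, and $|Z \sd U'| \ge k$.
\item If $W$ is a small atom disjoint from $Z$, then $|(Z \sd U') \setminus W| \ge k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. An atom contained in a half is equal to it.

2. and 3. For 2., we partition $Z$ and $E \setminus Z$ into atoms, using $W_1, \ldots, W_k$ if $Z \in \{\emptyset, E\}$. For 3., we partition $Z$ and $E \setminus (Z \cup W)$ into atoms and add $W$. In both cases we get at least $k$ small atoms. Each of them lies in $Z$ or in $E \setminus Z$, and hence meets $Z \sd U'$ by 1.
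\end{proof}

We set $h_e = -g_e$ for $e \in U$, $h_e = g_e$ for $e \in V$, and $h(R) = \sum_{e \in R} h_e = \sigma(U \sd R)$ for $R \subset E$. We call $R$ a {\it cycle} if $h(R)=0$, and {\it neutral} if $U \sd R$ is a half. Repeated use of Lemma \ref{3.1}.2 shows the following.
\begin{equation} \label{neutral}
\begin{gathered}
\text{A disjoint union of cycles, each with fewer than $k$ elements,} \\
\text{is neutral, and so is its complement in $E$.}
\end{gathered}
\end{equation}

\begin{proposition} \label{3.2}
Let $G = G' \oplus C_n$ and $m$ be as in Theorem \ref{1.1}(b). Then $\D(G) \le n+m-1$ and $\daleth(G) \le n$.
\end{proposition}

\begin{proof}
Let $K \subset C_n$ be the subgroup of order $t = n/m \ge 2$. Then Lemma \ref{2.2} applies to $G/K \cong G' \oplus C_m$. Hence every minimal zero-sum sequence of length greater than $n$ splits into $t$ non-trivial subsequences with sums in $K$, of which the first $t-1$ have length at most $m$. These sums form a minimal zero-sum sequence over $K$, so they all equal one generator of $K$. The last subsequence is minimal modulo $K$ because $\D(K)=t$, and so its length is at most $2m-1$. Thus $\D(G) \le n+m-1$.

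Assume to the contrary that $k > n$. Then we have such partitions $U = U_1 \cup \ldots \cup U_t$ and $V = V_1 \cup \ldots \cup V_t$. Let $\tau = \sigma(U_1)$, and choose $j \in [1,t-1]$ such that $Y = V_1 \cup \ldots \cup V_j$ has sum $-\tau$. The set $T = U_1 \cup U_t$ has at least $n+1-(t-2)m = 2m+1$ elements. Let $\mathcal X$ be the family of all $X$ with $\emptyset \ne X \subsetneq T$ and $\sigma(X) \in K$. For $X \in \mathcal X$, the sets $X, T \setminus X, U_2, \ldots, U_{t-1}$ partition $U$ into $t$ sets with sums in $K$, whence $\sigma(X) = \tau$ (if $t=2$, then $K$ has only one generator). Therefore $X \cup Y$ is a zero-sum set, and no member of $\mathcal X$ properly contains another.

Since $|U_1 \cup Y| \le n < k$, the set $U_1 \cup Y$ is not a half. On the other hand, $U_t \cup Y = U \sd R$, where $R$ is the union of $U_1, \ldots, U_{t-1}, V_1, \ldots, V_j$. The cycle $R$ splits into cycles consisting of at most $t$ of these sets, so $U_t \cup Y$ is a half by \eqref{neutral}.

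Let $X, X' \in \mathcal X$ with $X \cap X' \ne \emptyset$ and $X \cup X' \ne T$. The terms $g_e$ with $e \in X' \setminus X$ and $-g_e$ with $e \in X \setminus X'$ have sum zero modulo $K$, and so they split into such subsequences of length at most $2m-1 < k$. Performing the corresponding exchanges one at a time, we pass from $X$ to $X'$ through sets between $X \cap X'$ and $X \cup X'$, which all belong to $\mathcal X$. By Lemma \ref{3.1}.2, $X \cup Y$ is a half if and only if $X' \cup Y$ is a half.

Finally, we delete from $T$ one element of $U_1$ and one of $U_t$. As $\D(G/K) \le 2m-1$, the rest contains some $X \in \mathcal X$. This set contains neither $U_1$ nor $U_t$. Hence it is contained in neither of them, and so it meets both. Thus the previous paragraph applies to $(X, U_1)$ and to $(X, U_t)$, a contradiction.
\end{proof}

\begin{proposition} \label{3.3}
We have $\daleth(G) \le \D(2G)+\max\{\mathsf r_2(G), \lfloor \D(G)/2 \rfloor\}$.
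\end{proposition}

\begin{proof}
Let $r = \mathsf r_2(G)$ and $\mathcal F = \{I \subset [1,k-1] \mid 2s_I = 0\}$. We distinguish two cases.

\smallskip
\noindent CASE 1:\, $|\mathcal F| \le 2^r$.

Let $I$ and $J$ be as in Lemma \ref{2.3}. For $i \in [1,k-1] \setminus J$, take $-2s_{\{i\}}$ if $i \in I$ and $2s_{\{i\}}$ otherwise. These elements of $2G$ form a zero-sum free sequence, so $k-1-r \le \D(2G)-1$.

\smallskip
\noindent CASE 2:\, $|\mathcal F| > 2^r$.

There are distinct $I, I' \in \mathcal F$ with $s_I = s_{I'}$. We set $I_1 = I \setminus I'$, $I_2 = I' \setminus I$, $I_3 = I \cap I'$, and $I_4 = [1,k] \setminus (I \cup I')$. Then $s_{I_1} = s_{I_2}$ and $s_{I_3} = s_{I_4}$. Since $I \ne I'$ and $k \in I_4$, all four sets are non-empty by Lemma \ref{3.1}.1. For $a \in [1,4]$, let $U_a = U \cap W_{I_a}$ and $V_a = V \cap W_{I_a}$, and let $a \mapsto a'$ be the permutation $(1\,2)(3\,4)$. We partition the zero-sum set $U_a \cup V_{a'}$ into $l_a$ atoms. Together they partition $E$ into at least four atoms, so $l_1+\ldots+l_4 \ge k$.

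Consider the bipartite multigraph whose vertices are these $l_a$ atoms and the $W_i$ with $i \in I_a$, and in which each $e \in U_a$ is an edge joining the two atoms containing it. It has $c_a \ge l_a+|I_a|-|U_a|$ components. If a component has edge set $X$, then the elements of $V$ lying in its vertices form a non-empty set with sum $-2\sigma(X)$. Thus $V_a \cup V_{a'}$ is partitioned into $c_a$ sets with sums in $2G$. Since $V$ is an atom, both $c_1+c_3$ and $c_2+c_4$ are at most $\D(2G)$. Adding up, we get $2\D(2G) \ge 2k-|U| \ge 2k-\D(G)$.
\end{proof}

\begin{proposition} \label{3.4}
If $\daleth(G) = \D(G)-j > \exp(G)$, then $\D(G) \le \mathsf r_2(G)+9j+1$.
\end{proposition}

\begin{proof}
Let $r = \mathsf r_2(G)$, and assume to the contrary that $k \ge r+8j+2$. We call $W_i$ a {\it pair} if $|W_i|=2$, and its {\it type} is $s_{\{i\}}$. Sets of pairs will be identified with subsets of $[1,k]$. Since $|E| \le 2k+2j$, there are at least $k-2j$ pairs. We start with three assertions.

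\begin{enumerate}
\item[{\bf A1.}] An atom contained in a union of fewer than $k$ pairs has two elements, and these belong to pairs of the same type.
\item[{\bf A2.}] Every type occurs at most $(k-1)/2$ times.
\item[{\bf A3.}] Let $U'$ be a half with $|U'|=|U|$, and let $P_1, P_2$ be sets of $2j+1$ pairs each, with no type in common. Then $U' \sd W_I$ is a half for some non-empty $I \subset P_2$.
\end{enumerate}

\pf{A1} If such an atom $Z$ has at least three elements, then they lie in distinct pairs, and their partners form an atom as well. Replacing these pairs by the two atoms shows that $k+2-|Z| \in \mathsf L(A) \cap [3,k-1]$, a contradiction. So $|Z|=2$. Then $Z$ meets both $U$ and $V$, and the types agree. \qed

\pf{A2} Suppose that the type $g$ occurs $\mu$ times with $2\mu \ge k > \ord(g)$. We have $h_e = -g$ for all $2\mu$ elements of these pairs. We choose a set $R$ of $\ord(g)$ of them which contains exactly one element of some pair. Then $U \sd R$ is a half by \eqref{neutral}, and this contradicts Lemma \ref{3.1}.1. \qed

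\pf{A3} Let $|U'| = k+a$ with $a \in [0,j]$. Choose $X \subset W_{P_1} \cap U'$ with $|X| = 2a+1$, and let $Y = W_{P_2} \setminus U'$. The set $(U' \setminus X) \cup Y$ has $k+2j-a \ge \D(G)$ elements, so it has a non-empty subset $R$ for which $Z = U' \sd R$ is a zero-sum set.

Assume that $Z$ is not a half, and take a partition as in Lemma \ref{3.1}.2. Each of its atoms meets $U'$, so at most $2a$ elements of $U'$ share their atom with another element of $U'$. As $X \subset Z \subset U' \cup Y$, some atom consists of one element of $X$ and a subset of $Y$. Since $2j+2 < k$, this contradicts {\bf A1}.

Thus $Z$ is a half, and it contains exactly one element of each pair. So $R$ contains the partner of each element of $R \cap Y$, and it contains nothing else because $|Z| \ge |U'|$. \qed

\smallskip
\noindent CASE 1:\, Some type occurs at least $2j+2$ times.

Let $P_2$ consist of $2j+1$ pairs of this type. By {\bf A2}, there are at least $k-2j-(k-1)/2 \ge 2j+1$ pairs of other types, from which we choose $P_1$. For $\emptyset \ne I \subset P_2$, the set $U \sd W_I$ contains an atom with two elements and so it is not a half. This contradicts {\bf A3}.

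\smallskip
\noindent CASE 2:\, Every type occurs at most $2j+1$ times.

We select types which together occur between $2j+1$ and $4j+1$ times, and we choose $P_1$ among the pairs of these types. The set $P$ of pairs of the other types satisfies $k > |P| \ge k-6j-1 \ge r+2j+1$. Let $\mathcal F$ be the family of all $I \subset P$ for which $U \sd W_I$ is a half. Each $I \in \mathcal F$ satisfies $2s_I=0$, and it contains either all or none of the pairs of a given type, since a half contains no atom with two elements.

If $I, I' \in \mathcal F$ and $s_I = s_{I'}$, then $(U \cap W_{I \setminus I'}) \cup (V \cap W_{I' \setminus I})$ is a zero-sum set, which is empty by {\bf A1}. Hence $1 \le |\mathcal F| \le 2^r$. Let $I$ and $J$ be as in Lemma \ref{2.3}. Then $U' = U \sd W_I$ and any set $P_2 \subset P \setminus J$ of $2j+1$ pairs contradict {\bf A3}.
\end{proof}

We close this section with the construction behind Theorem \ref{1.2}. Combining a code with few weights and a component of coprime order is an idea known from lower bounds for the Davenport constant (compare \cite{Li, Ma}).

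\begin{proposition} \label{3.5}
If $a \ge 2$ and $G \cong C_3^{\,3^a-a-1} \oplus C_2^2$, then $\daleth(G) \ge 3^a$.
\end{proposition}

\begin{proof}
Let $G_3$ be the group of all functions $\F_3^a \to \F_3$ modulo the affine ones, so that $G \cong G_3 \oplus \F_4$. For $x \in \F_3^a$, let $\delta_x \in G_3$ be the class of the indicator function of $x$. Let $\omega \in \F_4^{\times}$ have order $3$, and let $\Xi$ contain exactly one member of each pair $\pm\xi$ of non-zero linear forms on $\F_3^a$. We set
\[
\theta(x) = \sum_{\xi \in \Xi} \omega^{\xi(x)} \,, \quad u_x = (\delta_x, \theta(x)) \,, \quad \text{and} \quad S = \prod_{x \in \F_3^a} u_x \,.
\]
The sum of $\omega^{\xi(x)}$ over an affine subspace vanishes unless $\xi$ is constant on it. Hence $\theta$ has sum $0$ on $\F_3^a$, and sum $3^{a-1}\omega^c \ne 0$ on each hyperplane $\xi = c$ with $\xi \in \Xi$. In particular, $S$ has sum zero.

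Suppose that $\sum_x \varepsilon(x)u_x = 0$ with all $\varepsilon(x) \in \{-1,0,1\}$. The first coordinate shows that $\varepsilon$ is affine modulo $3$. The second shows that $\theta$ has sum zero on the support of $\varepsilon$, and hence on its zero set. So this zero set is not a hyperplane, and $\varepsilon$ is constant. Therefore the minimal zero-sum subsequences of $S(-S)$ are $S$, $-S$, and the $u_x(-u_x)$. Thus $\mathsf L\big(S(-S)\big) = \{2, 3^a\}$.
\end{proof}

\section{On elementary $p$-groups of rank two} \label{sec4}

In this section $p$ is an odd prime. We begin with an addition theorem. It is a three-dimensional relative of a theorem of Peng \cite{Pe}, and the passage through the group algebra at the start of the proof is classical (see \cite{ALM, Pe}).

\begin{proposition} \label{4.1}
Let $v_1, \ldots, v_{3p-1} \in \F_p^3$ be non-zero. Suppose that every subspace of dimension $d \in [1,2]$ contains at most $dp$ of these terms. Then every element of $\F_p^3$ has the form $\sum_{i \in I} v_i$ with $I \subset [1,3p-1]$.
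\end{proposition}

We need three results on surfaces over $\overline{\F}_p$. Let $Y$ be a smooth projective surface with absolute Frobenius morphism $F$.

\begin{enumerate}
\item[{\bf (S1)}] (The logarithmic Cartier isomorphism together with \cite[Lemma 3.3]{Ha}.) Let $D$ be a reduced simple normal crossing divisor on $Y$, let $N$ be a divisor supported on $D$, and let $M$ be any divisor. The Cartier operator identifies the $i$th cohomology sheaf of the complex $F_*\big(\Omega_Y^{\bullet}(\log D)(pM-N)\big)$ with $\Omega_Y^i(\log D)(M-\lceil N/p \rceil)$.
\item[{\bf (S2)}] (Artin \cite[Theorem 2.9]{Ar}; see also \cite{Ta}.) A set of curves on $Y$ with negative definite intersection matrix can be contracted to a normal projective surface. Every normal projective surface over $\overline{\F}_p$ is $\mathbb Q$-factorial.
\item[{\bf (S3)}] (Kawakami \cite[Theorem 1.2]{Ka}.) Let $p>5$ and let $X$ be a log canonical projective surface with $\kappa(X,K_X) = -\infty$. Then $\Ho^0\big(X, (\Omega_X^{[1]} \otimes \mathcal O_X(-M))^{**}\big) = 0$ for every big Weil divisor $M$.
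\end{enumerate}

The way in which {\bf (S1)} is used below is due to Hara \cite[Section 3]{Ha}.

\begin{proof}[Proof of Proposition \ref{4.1}]
We view the $v_i$ as linear forms in $x,y,z$, and we let $\Phi$ be their product. It suffices to find $i \ne j$ such that $(xyz)^{p-1}$ has a coefficient $c \ne 0$ in $\Phi/(v_iv_j)$. Indeed, the group algebra of $\F_p^3$ over $\F_p$ is $\F_p[x,y,z]/(x^p,y^p,z^p)$, and there $X^v-1$ equals the linear form $v$ up to terms of higher degree. So $\prod_{l \ne i,j}(X^{v_l}-1) = c(xyz)^{p-1} = c\sum_{v \in \F_p^3} X^v$, and every $v$ is a subsum.

The $v_i$ define $s$ distinct lines $\ell$ in $\mathbb P^2$ over $\overline{\F}_p$, with multiplicities $m_\ell \in [1,p]$. We use the same letter for a line and its equation, and we set $Q = \prod \ell$. If a point $P$ lies on $s_P \ge 2$ of the lines, let $m_P$ be the sum of their multiplicities. Then $m_P \le 2p$, and we call $P$ {\it heavy} if $m_P > p$.

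Let $\pi \colon Y \to \mathbb P^2$ be the blow-up of all intersection points $P$, with exceptional curves $D_P$. Let $N$ be the pull-back of the divisor of $\Phi$, let $D$ be its support, and let $L$ be the pull-back of the line $z=0$. Then $3pL-N \sim L$, and $\lceil N/p \rceil = D+D_0$, where $D_0$ is the sum of the $D_P$ with $P$ heavy. We set $\mathcal K^i = \Omega_Y^i(\log D)(3pL-N)$ and continue with three assertions.

\begin{enumerate}
\item[{\bf A1.}] Every global section of $\mathcal K^2$ has the form $g(x,y,1)\,dx \wedge dy$, where $g$ is a linear combination of the polynomials $\Phi/(\ell\ell')$ with $\ell \ne \ell'$.
\item[{\bf A2.}] $\Ho^1(Y, \mathcal K^1) = 0$.
\item[{\bf A3.}] $\Ho^0\big(Y, \Omega_Y^1(\log D)(D_0-3L)\big) = 0$.
\end{enumerate}

\pf{A1} The divisor of $dx \wedge dy$ on $Y$ is $-3L+\sum D_P$. Hence $g = \Phi f/Q$, where $f$ is a form of degree $s-2$ with order at least $s_P-2$ at each $P$. We show by induction on $s$ that such an $f$ is a linear combination of the $Q/(\ell\ell')$. For $s=1$ we have $f=0$. Otherwise we fix $\ell$, and through each intersection point $P \in \ell$ we choose a second line $\ell_P$. On $\ell$, the form $f$ is divisible by $\prod_P \ell_P^{s_P-2}$, while $Q/\ell$ is a non-zero scalar multiple of $\prod_P \ell_P^{s_P-1}$. By Lagrange interpolation, $f = \sum_P c_P\, Q/(\ell\ell_P)+\ell f'$ with constants $c_P$, and $f'$ satisfies the hypothesis for the other $s-1$ lines. \qed

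\pf{A2} The sheaf $\Omega^1_{\mathbb P^2}(1)$ has no cohomology. So the exact sequence $0 \to \pi^*\Omega^1_{\mathbb P^2} \to \Omega^1_Y \to \bigoplus \Omega^1_{D_P} \to 0$ gives $\Ho^1(\Omega^1_Y(L)) \cong \bigoplus \Ho^1(\Omega^1_{D_P})$. Now we use the residue sequence
\[
0 \to \Omega^1_Y(L) \to \Omega^1_Y(\log D)(L) \to \bigoplus\nolimits_C \mathcal O_C(L) \to 0 \,,
\]
where $C$ runs through the components of $D$. The last term has no first cohomology. Since $L$ is trivial near each $D_P$, the connecting map $\bigoplus \Ho^0(\mathcal O_{D_P}) \to \bigoplus \Ho^1(\Omega^1_{D_P})$ is, up to sign, the intersection matrix of the $D_P$. So it is surjective, and {\bf A2} follows. \qed

\pf{A3} Assume to the contrary that $\eta$ is a non-zero section. Its residue along a component of $D$ is a section of the restriction of $\mathcal O_Y(D_0-3L)$. This bundle has degree $-1$ on $D_P$ for heavy $P$, so $\eta$ has no pole there. It has degree $n_\ell-3$ on the strict transform of $\ell$, where $n_\ell$ is the number of heavy points on $\ell$. We call $\ell$ {\it polar} if the residue along it is non-zero; then $n_\ell \ge 3$. Polar lines exist, because $\Ho^0(\Omega^1_{\mathbb P^2}(-3)) = 0$.

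\smallskip
\noindent CASE 1:\, $p \le 5$.

Let $\ell$ be polar. Counting the lines through three of its heavy points gives $3(p+1)-2m_\ell \le 3p-1$, so $m_\ell \ge 2$. The residue along $\ell$ has at most $n_\ell-3$ zeros, so it is non-zero above at least three heavy points $P$. For such a $P$, the restriction of $\eta$ to $D_P$ is a non-zero rational section of $\Omega^1_{D_P}(-1) \cong \mathcal O(-3)$, whose poles are simple and lie on polar lines. So at least three polar lines pass through $P$. Thus there are at least seven polar lines, and $3p-1 \ge 14$. It follows that $p=5$ and that there are exactly seven polar lines, each meeting the six others in three triple points. This is the Fano configuration, which exists only in characteristic $2$.

\smallskip
\noindent CASE 2:\, $p \ge 7$.

Let $Y_0$ be the blow-up of $\mathbb P^2$ in the heavy points only, let $\tilde\ell \subset Y_0$ be the strict transform of $\ell$, and let $\Gamma$ be the union of the $\tilde\ell$ with $\ell$ polar. Since $K_{Y_0} \sim D_0-3L$, the form $\eta$ gives a non-zero section of $\Omega^1_{Y_0}(K_{Y_0})$ on $Y_0 \setminus \Gamma$. With four general lines $L_1, \ldots, L_4$ we set
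\[
\Theta = \frac{1}{p+1} \Big( \sum_\ell m_\ell \tilde\ell + \sum_{P \text{ heavy}} (m_P-p-1)D_P + L_1+\ldots+L_4 \Big) \sim_{\mathbb Q} -K_{Y_0} \,.
\]
Thus $-K_{Y_0}$ is big. The crepant pull-back of $\Theta$ to $Y$ has simple normal crossing support and coefficients less than $1$, because $m_\ell \le p$ and $m_P \le 2p$. So $(Y_0, \Theta)$ is Kawamata log terminal (klt).

Let $-K_{Y_0} = Z^+ + Z^-$ be the Zariski decomposition, and let $\tilde\ell \subset \Gamma$. Either $\tilde\ell$ is a component of $Z^-$, or $0 \le Z^+ \cdot \tilde\ell \le -K_{Y_0} \cdot \tilde\ell = 3-n_\ell \le 0$. In both cases $Z^+ \cdot \tilde\ell = 0$. As $Z^+$ is nef and big, $\Gamma$ is negative definite by the Hodge index theorem. Let $Y_0 \to X$ be its contraction, given by {\bf (S2)}. Since $K_{Y_0}+\Theta \sim_{\mathbb Q} 0$, the contraction is crepant for $(Y_0,\Theta)$, and so the $\mathbb Q$-factorial surface $X$ is klt. Moreover, $-K_X$ is big, whence $\kappa(X,K_X) = -\infty$. Now $\eta$ contradicts {\bf (S3)} with $M = -K_X$. \qed

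\smallskip
Let $\mathcal B^i \subset \mathcal Z^i$ be the sheaves of boundaries and cycles of $F_*\mathcal K^{\bullet}$. By {\bf (S1)}, we have exact sequences
\begin{gather*}
0 \to \mathcal B^1 \to \mathcal Z^1 \to \Omega^1_Y(\log D)(3L-D-D_0) \to 0 \,, \\
0 \to \mathcal Z^1 \to F_*\mathcal K^1 \to \mathcal B^2 \to 0 \,, \qquad
0 \to \mathcal B^2 \to F_*\mathcal K^2 \to \Omega^2_Y(3L-D_0) \to 0 \,.
\end{gather*}
The group $\Ho^2(\mathcal B^1)$ is a quotient of $\Ho^2(\mathcal K^0) \cong \Ho^2(\mathcal O_Y(L)) = 0$. The second cohomology of the last term of the first sequence is Serre dual to the group in {\bf A3}. Hence $\Ho^2(\mathcal Z^1) = 0$, and {\bf A2} gives $\Ho^1(\mathcal B^2) = 0$. So the section $dx \wedge dy$ of $\Omega^2_Y(3L-D_0)$ is the image of a section $g(x,y,1)\,dx \wedge dy$ of $\mathcal K^2$ under the Cartier operator. Since $\deg g = 3p-3$, this image is $c^{1/p}\,dx \wedge dy$, where $c$ is the coefficient of $(xyz)^{p-1}$ in $g$. Thus $c \ne 0$, and {\bf A1} completes the proof.
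\end{proof}

\begin{lemma} \label{4.2}
Let $F_0, F_1$ be disjoint sets with $|F_0| \le 2p-1$, $|F_1| \le p$, and $|F_0|+|F_1| \ge 2p$, and let $h_e \in C_p^2 \setminus \{0\}$ for $e \in F_0 \cup F_1$. Suppose that every subgroup of order $p$ contains $h_e$ for at most $p$ indices $e \in F_0$, and misses $h_e$ for at least $p-1$ indices $e \in F_0 \cup F_1$. Then for every $g \in C_p^2$ there are $X, X' \subset F_0 \cup F_1$ with
\[
\sum_{e \in X} h_e = \sum_{e \in X'} h_e = g \quad \text{and} \quad |X \cap F_1|-|X' \cap F_1| \ge |F_0|+|F_1|-2p \,.
\]
\end{lemma}

\begin{proof}
In $C_p^2 \oplus \F_p$ we take $(h_e,0)$ for $e \in F_0$, $(h_e,1)$ for $e \in F_1$, and $v = 3p-1-|F_0|-|F_1| \in [0,p-1]$ copies of $(0,1)$. A one-dimensional subspace contains terms of only one of these three kinds, and hence at most $p$ terms. A plane through $(0,1)$ misses at least $p-1$ terms, the plane $C_p^2 \oplus 0$ contains $|F_0|$ terms, and any other plane contains at most $p+|F_1|$ terms. So Proposition \ref{4.1} applies. It shows that the numbers $|X \cap F_1|+i$, where $X$ has sum $g$ and $i \in [0,v]$, cover all residues modulo $p$. Hence the largest and the smallest value of $|X \cap F_1|$ differ by at least $p-1-v$.
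\end{proof}

\begin{proposition} \label{4.3}
We have $\daleth(C_p \oplus C_p) \le p$.
\end{proposition}

\begin{proof}
We use the setting of Section \ref{sec3} with $G = C_p^2$ (the minimality of $|U|$ plays no role), and we assume to the contrary that $k \ge p+1$. The letter $K$ will denote subgroups of order $p$. We set $E_K = \{e \in E \mid g_e \in K\}$, and we call $K$ {\it crowded} if $|E_K| \ge p+1$. By the Cauchy--Davenport theorem, adjoining an element of $E_K$ to a subset of $E_K$ enlarges the set of its subset sums $h(X)$, unless this set already equals $K$. We start with three assertions.

\begin{enumerate}
\item[{\bf A1.}] If $W \subset E_K$ is an atom, then $\{h(X) \mid X \subset E_K \setminus W\} \ne K$. In particular, $|E_K \setminus W| \le p-2$, and $|W| \ge 3$ if $K$ is crowded.
\item[{\bf A2.}] If $K$ is crowded, then $E_K$ contains at most $(p+1)/4$ disjoint atoms.
\item[{\bf A3.}] Every $F \subset E_K$ with $|F| = p+1$ contains a non-empty cycle with at most $(p+3)/2$ elements.
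\end{enumerate}

\pf{A1} Otherwise there is a cycle $R \subset E_K$ with $R \cap W = U \cap W$. It splits into cycles with at most $p$ elements, so $U \sd R$ is a half by \eqref{neutral}. This half misses $W$, although $W$ is small because $|W| \le p$. This contradicts Lemma \ref{3.1}.1. \qed

\pf{A2} Consider $b$ disjoint atoms in $E_K$. If all of them have at least four elements, then $4(b-1) \le p-2$ by {\bf A1}, and so $4b \le p+1$ as $p$ is odd. Suppose that one of them, say $W$, has three elements. Then $|E_K \setminus W| = p-2$. If this set had two elements with $g_e \ne \pm g_{e'}$, it would have at least $4+(p-4)$ subset sums, contrary to {\bf A1}. As $E_K$ contains no atom with two elements, all $g_e$ with $e \in E_K \setminus W$ are equal, and so $b=1$. \qed

\pf{A3} Assume that there is no such cycle. If $h_e$ took each value at most $(p+3)/2$ times on $F$, we could distribute these $p+1$ values into at most $(p+3)/2$ non-empty sets $A_1, A_2, \ldots$, and the Cauchy--Davenport theorem would give $0 \in A_1+(A_2 \cup \{0\})+\ldots$, a contradiction.

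So some value occurs $\mu \ge (p+5)/2$ times. Since $E_K$ contains no atom with two elements, these indices all lie in $U$ or all lie in $V$, say in $V$. We identify $K$ with $\mathbb Z/p\mathbb Z$ so that the value is $1$. We have $|F \cap V| \le p-1$, because $V$ is an atom with more than $p$ elements. Hence there are distinct $e, e' \in F \cap U$, say with $h_e = a$, $h_{e'} = a'$, and $1 \le a \le a' < p$. Completing $\{e'\}$ and $\{e,e'\}$ by ones must not give a short cycle. This shows first that $a' \le (p-3)/2$, and then that $a+a' \le (p-1)/2$.

Now $e$ and $a$ of the ones form an atom $W$. The other $\mu-a \ge a'$ ones together with $e'$ produce all sums in $[0,\mu]$, and $F \setminus W$ has $p-1-\mu$ further elements. This contradicts {\bf A1}. \qed

\smallskip
Next we partition $E$ into non-empty cycles, called {\it parts}. As long as more than $p$ elements of some $E_K$ remain, we remove a cycle given by {\bf A3}. What is left is a non-empty cycle $E^*$ with $|E^* \cap E_K| \le p$ for all $K$. By Lemma \ref{2.2}, $E^*$ splits into a non-empty cycle $R_0$ with $|R_0| \le 2p-1$ and cycles with at most $p$ elements. All parts except $R_0$ have at most $p$ elements, so every union of parts is neutral by \eqref{neutral}. For $Z \subset E$ we set
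\[
\lambda(Z) = |Z \cap R_0 \cap U|-|Z \cap R_0 \cap V| \,.
\]
We continue with two further assertions.

\begin{enumerate}
\item[{\bf A4.}] There is a small atom $W$, with complement $B$, such that $k \ge p+2$ or $\lambda(B) \ne 2\lambda(Z)$ for all zero-sum sets $Z \subset B$.
\item[{\bf A5.}] There are a union of parts $E_0 \supset R_0$ and a further part $R_1$ such that $F_0 = E_0 \cap B$ and $F_1 = R_1 \cap B$ satisfy the assumptions of Lemma \ref{4.2}.
\end{enumerate}

\pf{A4} Assume first that $\lambda$ vanishes on all small atoms. Then it vanishes on all zero-sum sets other than halves. In particular, $\lambda(E)=0$, whence $\lambda(U) = |R_0|/2 \in [1,p-1]$. We parametrize the unions $Z_x$ of the $2k$ sets $W_i \cap U$ and $W_i \cap V$ by $x \in \{0,1\}^{2k}$, where $x_1$ belongs to $W_1 \cap U$. If $Z_x$ is a half, then $Z_x = (U \cap W_I) \cup (V \setminus W_I)$ for some $I$, and $2s_I=0$. So $Z_x \in \{U,V\}$. With $\sigma_1, \sigma_2$ denoting the coordinates of $\sigma$, the function
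\[
x_1\, \lambda(Z_x) \big(1-\sigma_1(Z_x)^{p-1}\big)\big(1-\sigma_2(Z_x)^{p-1}\big) \in \F_p
\]
is therefore non-zero at exactly one point of $\{0,1\}^{2k}$. But it is a polynomial of degree at most $2p < 2k$, so its alternating sum over $\{0,1\}^{2k}$ is zero, a contradiction.

Hence the values of $\lambda$ on small atoms have a greatest common divisor $\gamma \ge 1$. If $\lambda(E \setminus W)/\gamma$ is odd for some small atom $W$, we take this $W$; note that every zero-sum set disjoint from $W$ splits into small atoms. Otherwise all $\lambda(W)/\gamma$ have the parity of $\lambda(E)/\gamma$, and so all these numbers are odd. Then $\lambda(E) = \lambda(W_1)+\ldots+\lambda(W_k)$ shows that $k$ is odd. Thus $k \ge p+2$, and any $W$ will do. \qed

\pf{A5} Let $E' \supset E^*$ be a union of parts which is maximal subject to $|E' \cap B \cap E_K| \le p$ for all $K$.

\smallskip
\noindent CASE 1:\, $|E' \cap B| \ge 2p$.

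We list the parts of $E'$, starting with $R_0$, until they contain at least $2p$ elements of $B$. Then we let $R_1$ be the last part listed and $E_0$ the union of the earlier ones.

\smallskip
\noindent CASE 2:\, $|E' \cap B| \le 2p-1$.

We set $E_0 = E'$. The set $B$ splits into at least $k-1 \ge p$ atoms, so $|B| \ge 2p$ and $E' \ne E$. Let $\mathcal S$ be the set of all $K$ for which $E_K$ contains a part outside $E'$. Each $K \in \mathcal S$ is crowded, and $|F_0 \cap E_K| \ge p+1-(p+3)/2 = (p-1)/2$ by the maximality of $E'$. We choose $K \in \mathcal S$ and a part $R_1 \subset E_K$ outside $E'$. Then $|(F_0 \cup F_1) \cap E_K| \ge p+1$, so it remains to show that $|F_0 \setminus E_K| \ge p-1$.

This is clear if $|\mathcal S| \ge 3$. If $\mathcal S = \{K,K'\}$ has two members, then by {\bf A2} at least $(p-1)/2$ of the atoms partitioning $B$ lie neither in $E_K$ nor in $E_{K'}$. Since $G = K \oplus K'$, each of them has an element outside $E_K \cup E_{K'}$. These elements lie in $F_0$, and together with $F_0 \cap E_{K'}$ they suffice. If $\mathcal S = \{K\}$, then at least $(p-1)/2$ of those atoms are not contained in $E_K$, and each of them has two elements in $F_0 \setminus E_K$. \qed

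\smallskip
Let $X$ and $X'$ be given by Lemma \ref{4.2} for $g = -\sigma(U \cap B)$. Then $Z = (U \cap B) \sd X$ is a zero-sum subset of $B$. For every union of parts $R$, Lemma \ref{3.1}.3, applied to the half $U \sd R$, gives $|X \sd (R \cap B)| \ge k-1$. We let $R$ consist of $R_1$ and of those parts of $E_0$ for which $X$ contains more than half of their elements in $B$. For $X'$ we argue in the same way, but we leave out $R_1$. We obtain
\[
k-1 \le \tfrac12 |F_0|+|F_1|-|X \cap F_1| \quad \text{and} \quad k-1 \le \tfrac12 |F_0|+|X' \cap F_1| \,.
\]
Adding these inequalities gives $2(k-1) \le 2p$. Hence $k = p+1$, and equality holds in both. In particular, $X$ contains exactly half of $R_0 \cap B$. Thus
\[
0 = |X \cap R_0|-|(R_0 \cap B) \setminus X| = \lambda(B)-2\lambda(Z) \,,
\]
a contradiction to {\bf A4}.
\end{proof}

\section{Proof of the Main Results} \label{sec5}

By Proposition \ref{2.1} we may work in $\mathcal B(G)$, and we use the inequalities stated there without further mention.

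\begin{proof}[Proof of Theorem \ref{1.2} and of Theorem \ref{1.3}]
The group of Theorem \ref{1.2} is isomorphic to $C_3^{\,3^a-a-1} \oplus C_2^2$, and $\mathsf c^*(G) = 1+(3^a-a-3)+6$. So Theorem \ref{1.2} follows from Proposition \ref{3.5}.

Propositions \ref{3.4} and \ref{3.3} show that $\daleth(G)$ satisfies the two bounds of Theorem \ref{1.3}. Since $\D(G) \ge 3$, both bounds are at least $\lfloor \D(G)/2 \rfloor+1$, and so they hold for $\mathsf c(G)$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
It suffices to show that $\mathsf c(G) \le \mathsf c^*(G)$.

(a) For $p=2$ we have $\mathsf c^*(G) = \D(G)$. For odd $p$ we have $\mathsf c^*(G) = p = \lfloor \D(G)/2 \rfloor+1$, and Proposition \ref{4.3} applies.

(b) By Proposition \ref{3.2}, both $\daleth(G)$ and $\lfloor \D(G)/2 \rfloor+1$ are at most $n \le \mathsf c^*(G)$.

(c) If $n_1$ were odd, then $\D(G) \ge 2r+1 > 2\mathsf r_2(G)+1$. So all $n_i$ are even, and Theorem \ref{1.3}.2 gives
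\begin{equation} \label{even}
\mathsf c(G) \le \mathsf r_2(G)+\D(2G) = r+1+\sum_{i=1}^r \Big(\frac{n_i}{2}-1\Big) \le \mathsf c^*(G) \,.
\end{equation}
Hence equality holds throughout.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.4}]
Only finitely many groups have a given Davenport constant, so we may suppose that $\D(G)$ is large in terms of $j$. Then $\lfloor \D(G)/2 \rfloor+1 < \D(G)-j$, and so (a) and (b) are equivalent. Let $r = \mathsf r_2(G)$. If $G$ is a $2$-group, then $\D(G) = r+2\D(2G)-1$. If in addition $\D(G) \le 2r+1$, then \eqref{even} shows that
\begin{equation} \label{two}
\daleth(G) = \D(G)-\D(2G)+1 \,.
\end{equation}

(b)\,$\Rightarrow$\,(c) If $\daleth(G) = \exp(G)$, we are done. Otherwise Proposition \ref{3.4} gives $\D(G) \le r+a$ with $a = 9j+1$. So $r$ is large, and we may suppose that $r \ge 2^a$. By \eqref{two}, it remains to show that $G$ is a $2$-group.

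Assume to the contrary that some $g \in G$ has odd prime order. The binary simplex code has length $N = 2^a-1$ and dimension $a$, and all its non-zero words have weight $2^{a-1}$. Let $e_1, \ldots, e_N \in C_2^{N-a} \subset G$ be the columns of a parity check matrix. The elements $e_i+g$, together with $r-(N-a)$ further independent elements of order $2$, form a zero-sum free sequence of length $r+a$. This contradicts $\D(G) \le r+a$.

(c)\,$\Rightarrow$\,(b) If $G$ is a $2$-group with $\D(2G) = j+1$, then $\D(G) = r+2j+1 \le 2r+1$, and \eqref{two} applies. Suppose that $\D(G) = \exp(G)+j$. Then $\daleth(G) \ge \D(G)-j$, and $r \le j+1$ because $\D(G) \ge \exp(G)+r-1$. If $\daleth(G)$ were larger than $\exp(G)$, then Proposition \ref{3.4} would give $\D(G) \le 10j+2$. So $\daleth(G) = \D(G)-j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} N.~Alon, N.~Linial, and R.~Meshulam, \emph{Additive bases of vector spaces over prime fields}, J. Combin. Theory Ser. A \textbf{57} (1991), 203--210.

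\bibitem{Ar} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{GGS} A.~Geroldinger, D.J. Grynkiewicz, and W.A. Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169.

\bibitem{GGS2} A.~Geroldinger, D.J. Grynkiewicz, and W.A. Schmid, \emph{Zero-sum problems with congruence conditions}, Acta Math. Hungar. \textbf{131} (2011), 323--345.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GLY} A.~Geroldinger, C.~Lin, and W.~Yang, \emph{On the arithmetic of Krull monoids with small class groups}, arXiv:2612.09651.

\bibitem{GY} A.~Geroldinger and P.~Yuan, \emph{The set of distances in Krull monoids}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1203--1208.

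\bibitem{GZ} A.~Geroldinger and Q.~Zhong, \emph{The catenary degree of Krull monoids II}, J. Aust. Math. Soc. \textbf{98} (2015), 324--354; arXiv:1407.0548.

\bibitem{Ha} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem{Ka} T.~Kawakami, \emph{Bogomolov--Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. \textbf{409} (2022); arXiv:2108.03768.

\bibitem{Li} C.~Liu, \emph{On the lower bounds of Davenport constant}, J. Combin. Theory Ser. A \textbf{171} (2020), 105162.

\bibitem{Ma} M.~Mazur, \emph{A note on the growth of Davenport's constant}, Manuscripta Math. \textbf{74} (1992), 229--235.

\bibitem{Pe} C.~Peng, \emph{Addition theorems in elementary abelian groups I}, J. Number Theory \textbf{27} (1987), 46--57.

\bibitem{Sc} W.A. Schmid, \emph{Some recent results and open problems on sets of lengths of Krull monoids with finite class group}, arXiv:1511.08080.

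\bibitem{Ta} H.~Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014), 1--70.

\end{thebibliography}

\end{document}
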